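\documentclass{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage[all]{xy}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{cond}[thm]{Condition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\uC}{\underline{\mathcal{C}}}
\newcommand{\CP}{\mathfrak{CP}}
\newcommand{\MP}{\mathfrak{M}_{\mathcal{P}}}
\newcommand{\Ext}{\mathrm{Ext}^1}
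\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\up}{\langle1\rangle}
\newcommand{\dn}{\langle-1\rangle}
\newcommand{\ar@ow}{}
\newcommand{\xr}[1]{\xrightarrow{#1}}

\begin{document}

\title[A short proof of the reduction-bijection]{A short proof of the reduction-bijection for concentric twin cotorsion pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakaoka attached to every concentric twin cotorsion pair on a triangulated category a pretriangulated subquotient. Under two conditions, he proved that it is triangulated and that its cotorsion pairs correspond bijectively to the mutable cotorsion pairs on the ambient category. We give a short self-contained proof of these results. The triangles of the subquotient are obtained as images of ambient triangles under one functor. The bijection is then deduced from one lifting lemma, which yields both axioms of a cotorsion pair.
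\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Preliminaries}

We work in a fixed triangulated category $\cC$ with shift $[1]$. Subcategories are full, and a \emph{triangle} in $\cC$ is always a distinguished one. We put $\Ext(X,Y)=\cC(X,Y[1])$, and write $\mathcal{X}\ast\mathcal{Y}$ for the class of objects $C$ which fit into a triangle $X\to C\to Y\to X[1]$ with $X\in\mathcal{X}$ and $Y\in\mathcal{Y}$.

\begin{dfn}
A \emph{cotorsion pair} on $\cC$ is a pair $(\cU,\cV)$ of additive subcategories, closed under isomorphisms and direct summands, such that
\[ \cC=\cU\ast\cV[1]\quad\text{and}\quad\Ext(\cU,\cV)=0. \]
Such pairs form a class $\CP(\cC)$.
\end{dfn}

Each half of a cotorsion pair is the $\Ext$-orthogonal of the other. Hence both are closed under extensions, and two cotorsion pairs with $\cU\subseteq\cU'$ and $\cV\subseteq\cV'$ are equal.

Cotorsion pairs can be transported along an Iyama--Yoshino reduction (\cite{IY}, \cite{ZZ}), and they can be glued along a recollement (\cite{BBD}, \cite{C}). Nakaoka \cite{N} unified the two operations by means of the following notion.

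\begin{dfn}
A \emph{twin cotorsion pair} (TCP) $\cP=((\cS,\cT),(\cU,\cV))$ consists of two cotorsion pairs with $\cS\subseteq\cU$, or equivalently $\cV\subseteq\cT$. We set
\[ \cZ=\cT\cap\cU,\qquad\cN^i=\cS\ast\cV[1],\qquad\cN^f=\cS[-1]\ast\cV=\cN^i[-1]. \]
If $\cS\cap\cT=\cU\cap\cV$, then $\cP$ is \emph{concentric}, and this intersection is denoted by $\cI$.
\end{dfn}

Our purpose is to give a simpler proof of his main result. The conditions (I) and (II) in it are recalled in Condition \ref{Cond}.

\begin{thm}[{\cite[Theorems 4.15, 5.17, Corollaries 5.11, 5.19]{N}}]\label{Main}
Let $\cP$ be a concentric TCP.
\begin{enumerate}
\item The ideal quotient $\cZ/\cI$ is pretriangulated.
\item If $\cP$ satisfies {\rm (I)+(II)}, then $\cZ/\cI$ is triangulated, and $\CP(\cZ/\cI)$ is in bijection with the class of mutable cotorsion pairs
\[ \MP=\{(\cA,\cB)\in\CP(\cC)\mid\cA=\cU\cap(\cS[-1]\ast\cA),\ \cB=\cT\cap(\cB\ast\cV[1])\}. \]
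\end{enumerate}
\end{thm}

Part (1) has been recovered from more general theories: by Li \cite{L1,L2} from partial one-sided triangulated categories, and by Iitsuka \cite{I} from premutation triples. Iitsuka also gave a criterion for the subquotient to be triangulated, which Zhou \cite{Z} showed to be necessary. When $\cN^i=\cN^f$, Nakaoka and Palu \cite{NP} treat reduction of cotorsion pairs through model structures on extriangulated categories. For the bijection under (I)+(II), we know of no proof other than the original one.

Our proof uses none of these results. It rests on two points.

First, there is a functor $F\colon\cC\to\cZ/\cI$ defined on the whole of $\cC$. We take as distinguished the images under $F$ of all triangles whose first two terms lie in $\cU$, with no restriction on the third. After one normalization (Lemma \ref{LemNormal}), each axiom is the image of the same axiom in $\cC$.

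Second, a triangle in $\cZ/\cI$ with middle term $FC$ can be lifted to a triangle in $\cC$ with middle term $C$ (Lemma \ref{LemLift}). Lifting the decomposition of $FC$ gives $\cC=\cA\ast\cB[1]$, and lifting a trivial triangle gives $\Ext(\cA,\cB)=0$. This one lemma replaces both the comparison of extension groups \cite[Lemma 5.13, Proposition 5.14]{N} and the three-step decomposition \cite[Proposition 5.16]{N}. The bijection needs neither the left triangulation nor part (1).

Several ingredients are borrowed, although we prove them all. The adjoints in section \ref{SecConc} are due to Abe and Nakaoka \cite{AN}. Their composite $F$ is the cofibrant-fibrant replacement of homotopical algebra, and it occurs in \cite{N} and \cite{L2}. Adding a summand from $\cI$ to control a cone goes back to Happel \cite{Ha} and to \cite{IY}. Lemma \ref{LemNormal} and the proofs of Theorem \ref{ThmPre}, Lemma \ref{LemH} and Proposition \ref{PropShift} condense arguments of \cite[Lemmas 4.8, 4.11, Theorem 4.15, Lemmas 5.5, 5.6, Proposition 5.9]{N}. The pullback in Lemma \ref{LemLift} is in the spirit of Salce's lemma \cite{S}, and its second use is a form of the retract argument \cite[Lemma 1.1.9]{Ho}.

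Section \ref{SecConc} introduces $F$. Section \ref{SecPre} proves part (1) of Theorem \ref{Main}, and section \ref{SecMut} proves part (2). In section \ref{SecTyp} we return to the two motivating cases.

\section{Concentric twin cotorsion pair}\label{SecConc}

From now on $\cP$ is a concentric TCP. As $\cI$ lies in both $\cS$ and $\cV$, we have
\begin{equation}\label{EqI}
\Ext(\cU,\cI)=0=\Ext(\cI,\cT).
\end{equation}
We put $\uC=\cC/\cI$, use the same letter for a morphism and its class, and write $f\equiv g$ if $f-g$ factors through an object of $\cI$. The zero objects of $\uC$ are the objects of $\cI$. Passing to $\cC^{\mathrm{op}}$ exchanges $\cS$ with $\cV$, $\cT$ with $\cU$, and $\cN^i$ with $\cN^f$; the word \emph{dual} refers to this symmetry.

The octahedron axiom is used in the following form. Let $u,v$ be composable, and let $\Delta_u,\Delta_{vu},\Delta_v$ be triangles on $u,vu,v$. Then there are morphisms of triangles $(1,v,c)\colon\Delta_u\to\Delta_{vu}$ and $(u,1,d)\colon\Delta_{vu}\to\Delta_v$, and a triangle
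\begin{equation}\label{EqOct}
\Cone(u)\xr{c}\Cone(vu)\xr{d}\Cone(v)\xr{a[1]b}\Cone(u)[1],
\end{equation}
where $a$ is the second morphism of $\Delta_u$ and $b$ is the third morphism of $\Delta_v$.

\subsection{Adjointness}
For each $X\in\cC$, choose triangles
\[ V\to\omega X\xr{\varepsilon_X}X\to V[1],\qquad S[-1]\to X\xr{\eta_X}\sigma X\to S \]
with $\omega X\in\cU$, $V\in\cV$, $\sigma X\in\cT$ and $S\in\cS$. We take $\varepsilon_X=1$ if $X\in\cU$, and $\eta_X=1$ if $X\in\cT$. By closure under extensions, $\omega X\in\cZ$ for $X\in\cT$, and $\sigma X\in\cZ$ for $X\in\cU$.

For $U\in\cU$ and $T\in\cT$, put
\[ U\up=\omega(U[1]),\quad\gamma_U=\varepsilon_{U[1]},\qquad T\dn=\sigma(T[-1]),\quad\delta_T=\eta_{T[-1]}[1]. \]
They fit into triangles
\[ U\xr{\iota_U}I_U\to U\up\xr{\gamma_U}U[1],\qquad T\dn\to J_T\to T\xr{\delta_T}T\dn[1]. \]
Here $I_U\in\cV\cap(\cU\ast\cU)=\cI$, and dually $J_T\in\cI$. So $\gamma_U$ and $\delta_T$ have cones in $\cI[1]\subseteq\cV[1]$.

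\begin{lem}\label{LemAdj}
If $f\colon X\to Y$ has its cone in $\cV[1]$, then $\uC(U,f)$ is bijective for all $U\in\cU$. Dually, if $f$ has its cone in $\cS$, then $\uC(f,T)$ is bijective for all $T\in\cT$.
\end{lem}
\begin{proof}
Take a triangle $V\to X\xr{f}Y\to V[1]$. Every morphism from an object of $\cU$ to $Y$ lifts along $f$, which gives surjectivity. Suppose that $g\colon U\to X$ satisfies $fg=ba$ with $U\xr{a}I\xr{b}Y$ and $I\in\cI$. Write $b=fb'$. Then $g-b'a$ factors through $V$. Any morphism $U\to V$ factors through $\iota_U$, because $\Ext(U\up,V)=0$. Thus $g\equiv0$.
\end{proof}

Consequently $\omega\colon\uC\to\cU/\cI$ is a right adjoint of the inclusion, with counit $\varepsilon$, and it inverts the morphisms with cone in $\cV[1]$. Dually, $\sigma\colon\uC\to\cT/\cI$ is a left adjoint of the inclusion, with unit $\eta$, and it inverts the morphisms with cone in $\cS$. In particular $\omega$ vanishes on $\cV$ and $\cV[1]$, and $\sigma$ vanishes on $\cS$ and $\cS[-1]$.

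Applying the lemma to $\delta_T$ and using \eqref{EqI}, we obtain
\begin{equation}\label{EqExt}
\delta_T\circ-\colon\uC(U,T)\xr{\ \cong\ }\Ext(U,T\dn)\qquad(U\in\cU,\ T\in\cT).
\end{equation}

\subsection{The functor onto $\cZ/\cI$}

\begin{dfn}
Define four additive functors $\uC\to\cZ/\cI$ by
\[ F=\sigma\omega,\qquad G=\omega\sigma,\qquad\Sigma X=F(X[1]),\qquad\Omega X=G(X[-1]). \]
The last two descend to $\uC$ since $F(\cI[1])=0=G(\cI[-1])$.
\end{dfn}

The functor $F$ equals $\sigma$ on $\cU/\cI$, and it is the identity on $\cZ/\cI$. For $Z\in\cZ$ we have $\Sigma Z=\sigma(Z\up)$ and $\Omega Z=\omega(Z\dn)$, as in \cite[Definition 4.2]{N}.

\begin{lem}\label{LemInv}
$F$ inverts $f\colon X\to Y$ in each of the following cases.
\begin{enumerate}
\item $\Cone(f)\in\cV[1]$.
\item $X\in\cU$ and $\Cone(f)\in\cN^i$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (1), already $\omega$ inverts $f$. In case (2), the octahedron axiom factors $f$ as $X\to X'\to Y$, with cones in $\cS$ and $\cV[1]$ respectively. The first factor lies in $\cU$ and is inverted by $\sigma$. The second is covered by (1).
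\end{proof}

\section{Pretriangulated structure on $\cZ/\cI$}\label{SecPre}

We follow the terminology of \cite[Chapter II, section 1]{BR}.

\subsection{Right triangulated structure}

\begin{dfn}
A triangle $\Delta=(X\xr{f}Y\xr{g}C\xr{h}X[1])$ is \emph{admissible} if $X,Y\in\cU$. In that case we put
\[ F\Delta=\big(FX\xr{Ff}FY\xr{Fg}FC\xr{\Sigma\eta_X\circ Fh}\Sigma FX\big). \]
A sequence in $\cZ/\cI$ isomorphic to some $F\Delta$ is a \emph{distinguished right triangle}. We call $\Delta$ \emph{$\cU$-conic} if $X,Y\in\cZ$ and $C\in\cU$.
\end{dfn}

By naturality of $\eta$, a morphism $(x,y,c)$ of admissible triangles induces a morphism $(Fx,Fy,Fc)$ of their images.

\begin{lem}\label{LemNormal}
Let $\Delta$ be admissible, as above.
\begin{enumerate}
\item The cone of $f'=\binom{f}{\iota_X}\colon X\to Y\oplus I_X$ lies in $\cU$.
\item $F\Delta\cong F\Delta'$ for some $\cU$-conic triangle $\Delta'$.
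\end{enumerate}
\end{lem}
\begin{proof}
(1) The octahedron on $\iota_X=\mathrm{pr}_2f'$ gives $\Cone(f')\in Y\ast X\up\subseteq\cU$.

(2) We replace $\Delta$ three times, each time along a morphism of triangles which $F$ inverts by Lemma \ref{LemInv}.
\begin{itemize}
\item The octahedron on $f=\mathrm{pr}_1f'$ gives $(1,\mathrm{pr}_1,c)\colon\Delta_{f'}\to\Delta$, where $\mathrm{pr}_1$ and $c$ have cone $I_X[1]$. So we may assume $C\in\cU$.
\item The octahedron on $C[-1]\to X\to\sigma X$ gives a morphism $(\eta_X,y,1)$ out of $\Delta$, with $\Cone(y)\in\cS$. So we may also assume $X\in\cZ$.
\item The octahedron on $X\to Y\to\sigma Y$ gives a morphism $(1,\eta_Y,c')$ out of $\Delta$, with $\Cone(c')\in\cS$. So we may also assume $Y\in\cZ$.
\end{itemize}
In the last two steps all terms stay in $\cU$, as $\cU\ast\cS\subseteq\cU$.
\end{proof}

If $\Delta$ is $\cU$-conic, then $\eta_X=1$, and $Fh=\sigma(c)$ for any $c$ with $\gamma_Xc=h$. Thus $F\Delta$ is the standard right triangle of \cite[Definition 4.5]{N}. By the lemma, our distinguished right triangles are exactly those of \cite{N}.

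\begin{lem}\label{LemSquare}
Let $X\xr{f}Y\to U\to X[1]$ and $X'\xr{f'}Y'\to C'\to X'[1]$ be triangles with $U\in\cU$. If $x\colon X\to X'$ and $y\colon Y\to Y'$ satisfy $yf\equiv f'x$, then there is a morphism of triangles $(x,y',c)$ with $y'\equiv y$.
\end{lem}
\begin{proof}
Write $f'x-yf=ba$ with $X\xr{a}I\xr{b}Y'$ and $I\in\cI$. By \eqref{EqI} we have $a=a'f$ for some $a'$. Then $y'=y+ba'$ satisfies $y'f=f'x$, and (TR3) in $\cC$ provides $c$.
\end{proof}

\begin{prop}\label{PropRight}
$\cZ/\cI$ is a right triangulated category with suspension $\Sigma$.
\end{prop}
\begin{proof}
(TR1) The trivial triangles on an object of $\cZ$, and the triangle on any morphism of $\cZ$, are admissible. Apply $F$ to them.

(TR2) By Lemma \ref{LemNormal}, it suffices to rotate $F\Delta$ for a $\cU$-conic $\Delta=(f,g,h)$. The rotation $(g,h,-f[1])$ of $\Delta$ is admissible, and its image is $(Fg,Fh,-\Sigma f)$.

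(TR3) By Lemma \ref{LemNormal}, both triangles may be taken to be images of $\cU$-conic ones. Use Lemma \ref{LemSquare} and apply $F$.

As usual, these three axioms imply that $\uC(-,Z)$ sends a distinguished right triangle to a long exact sequence for every $Z\in\cZ$. By the five lemma and Yoneda's lemma, the distinguished right triangle on a morphism is unique up to isomorphism.

(TR4) By this uniqueness, we may replace the given pair $X\xr{u}Y\xr{v}Z$ by an isomorphic pair in $\cZ/\cI$, and we may choose the three triangles freely. Adding summands from $\cI$ first to $Y$ and then to $Z$, we arrange by Lemma \ref{LemNormal} (1) that $\Cone(u),\Cone(v)\in\cU$. Then $\Cone(vu)\in\cU$ too. Hence $\Delta_u,\Delta_{vu},\Delta_v$ and \eqref{EqOct} are all admissible, and $F$ sends their octahedron to the required one. Indeed, the last morphism in the image of \eqref{EqOct} is $\Sigma(\eta_{\Cone(u)}a)\circ Fb=\Sigma(Fa)\circ Fb$.
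\end{proof}

\subsection{Pretriangulated structure}
This subsection is not needed for the rest of the article. By duality, $\cZ/\cI$ is left triangulated with loop functor $\Omega$. As in \cite[Definition 4.13]{N}, its distinguished left triangles are, up to isomorphism, the images under $G$ of the triangles
\[ \nabla=\big(P[-1]\xr{k}T\xr{l}Z\xr{m}P\big)\qquad(T\in\cT,\ Z,P\in\cZ). \]
For $X,P\in\cZ$, the isomorphism \eqref{EqExt} and its dual give natural bijections
\[ \uC(\Sigma X,P)\cong\uC(X\up,P)\cong\Ext(X\up,P\dn)\cong\uC(X,P\dn)\cong\uC(X,\Omega P). \]
So $\Sigma$ is left adjoint to $\Omega$ on $\cZ/\cI$. We fix the adjunction, including its sign, by these bijections: $\alpha\colon\Sigma X\to P$ corresponds to $x\colon X\to P\dn$ when
\begin{equation}\label{EqAdj}
\delta_P\circ\alpha\circ\eta_{X\up}=x[1]\circ\gamma_X.
\end{equation}

\begin{thm}\label{ThmPre}
These data make $\cZ/\cI$ a pretriangulated category.
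\end{thm}
\begin{proof}
Two compatibility axioms remain. They are dual to each other, and \eqref{EqAdj} is self-dual, so we check one. Let $\Delta=(f,g,h)$ be $\cU$-conic and let $\nabla$ be as above. Suppose that in
\[ \xymatrix{
X\ar[r]^{f}\ar[d]_{x_0}&Y\ar[r]^{Fg}\ar[d]^{y_0}&\sigma U\ar[r]^{Fh}\ar@{-->}[d]&\Sigma X\ar[d]^{\alpha}\\
\Omega P\ar[r]_{Gk}&\omega T\ar[r]_{Gl}&Z\ar[r]_{m}&P} \]
the left square commutes in $\cZ/\cI$ and $\alpha$ is adjoint to $x_0$. We have to fill in the dashed arrow.

Put $x=\varepsilon_{P\dn}x_0$ and $y=\varepsilon_Ty_0$, and factor $k=n\eta_{P[-1]}$ with $n\colon P\dn\to T$. Then $yf\equiv nx$. By the adjointness of $\sigma$, together with \eqref{EqExt} and \eqref{EqAdj}, the task is to find $z\colon U\to Z$ with
\[ zg\equiv ly\quad\text{and}\quad\delta_Pmz=x[1]h. \]
The octahedron on $k=n\eta_{P[-1]}$ gives triangles
\[ J_P\to Z\xr{q}Q\to J_P[1],\qquad P\dn\xr{n}T\xr{ql}Q\xr{r}P\dn[1] \]
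with $rq=\delta_Pm$. After changing $y$ within its class, Lemma \ref{LemSquare} gives $e\colon U\to Q$ with $eg=qly$ and $re=x[1]h$. By \eqref{EqI}, $e=qz$ for some $z$. Then $zg-ly$ factors through $J_P$, and $\delta_Pmz=re=x[1]h$.
\end{proof}

\section{Condition for mutation}\label{SecMut}

\subsection{Condition (I)+(II)}
For $X\in\cC$, let $\mu_X\colon FX\to GX$ be the morphism which corresponds to $\eta_X\varepsilon_X$ under $\uC(\sigma\omega X,\omega\sigma X)\cong\uC(\omega X,\sigma X)$.

\begin{cond}\label{Cond}
Nakaoka's hypotheses \cite[Condition 5.2]{N} are the following.
\begin{itemize}
\item[(I)] $\mu_X$ is invertible whenever $X\in\cT\ast\cU$.
\item[(II)] $\cU\cap\cN^f=\cS$ and $\cT\cap\cN^i=\cV$.
\end{itemize}
We shall need only the following self-dual consequence of them.
\begin{itemize}
\item[(H)] $\cN^i\cap(\cT\ast\cU)=\cN^f\cap(\cT\ast\cU)$.
\end{itemize}
\end{cond}

\begin{lem}\label{LemH}
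{\rm (I)+(II)} implies {\rm (H)}.
\end{lem}
\begin{proof}
Let $X\in\cN^i\cap(\cT\ast\cU)$. Lemma \ref{LemInv} (2), applied to $0\to X$, gives $FX=0$. By (I) we get $\omega\sigma X\in\cI$. Thus $\sigma X\in\cT\cap(\cI\ast\cV[1])\subseteq\cV$ by (II), and so $X\in\cS[-1]\ast\cV=\cN^f$. The reverse inclusion is dual.
\end{proof}

Note that every TCP satisfies
\begin{equation}\label{EqUN}
\cU\cap\cN^i=\cS\quad\text{and dually}\quad\cT\cap\cN^f=\cV.
\end{equation}
Indeed, in a triangle $S\to U\to V[1]\to S[1]$ with $U\in\cU$ and $V\in\cV$ the second morphism vanishes, so $U$ is a summand of $S$.

\emph{For the rest of this section we assume {\rm (H)}.}

\begin{prop}\label{PropShift}
For every $T\in\cT$, the morphism $\Sigma\varepsilon_T\colon\Sigma\omega T\to\Sigma T$ is invertible. Hence $\Sigma$ inverts every morphism in $\cT$ whose cone lies in $\cV[1]$.
\end{prop}
\begin{proof}
Put $Z=\omega T$ and $\theta=\varepsilon_T[1]\circ\gamma_Z$, and take a triangle
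\[ T\to M\to Z\up\xr{\theta}T[1]. \]
Then $M\in\cT\ast\cU$, and $M\in\cI\ast\cV[1]\subseteq\cN^i$ by the octahedron axiom. By (H) we have $M\in\cN^f$, that is, $\Cone(\theta)\in\cN^i$. So $F$ inverts both $\theta$ and $\gamma_Z$ by Lemma \ref{LemInv}, and therefore it inverts $\varepsilon_T[1]$. The last assertion follows from the naturality of $\varepsilon$, since $\omega$ inverts such morphisms.
\end{proof}

\begin{cor}\label{CorTria}
$\Sigma$ and $\Omega$ are mutually quasi-inverse on $\cZ/\cI$, and $\cZ/\cI$ is triangulated.
\end{cor}
\begin{proof}
For $Z\in\cZ$, Proposition \ref{PropShift} and Lemma \ref{LemInv} (1) give natural isomorphisms
\[ \Sigma\Omega Z=\Sigma\omega(Z\dn)\xr{\ \Sigma\varepsilon\ }\Sigma(Z\dn)\xleftarrow{\ F\delta_Z\ }Z. \]
Dually $\Omega\Sigma\cong\mathrm{Id}$. A right triangulated category whose suspension is an equivalence is triangulated, so Proposition \ref{PropRight} applies.
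\end{proof}

\subsection{Reduction-bijection}
Below, images of subcategories in $\cZ/\cI$ are essential images. We start from the original definition of $\MP$ (\cite[Definition 5.1]{N}); Corollary \ref{CorDescr} identifies it with the class in Theorem \ref{Main}.

\begin{dfn}
The class $\MP$ of \emph{mutable} cotorsion pairs consists of those $(\cA,\cB)\in\CP(\cC)$ for which
\[ \cS\subseteq\cA\subseteq\cU,\qquad\cV\subseteq\cB\subseteq\cT,\qquad\uC(\sigma\cA,\Sigma\omega\cB)=0. \]
\end{dfn}

\begin{lem}\label{LemLift}
Let $C\in\cC$, and let $X\to FC\xr{y}Y\to\Sigma X$ be a distinguished triangle in $\cZ/\cI$. Then $\cC$ contains a triangle $A\to C\to B[1]\to A[1]$ with
\[ A\in\cU,\quad\sigma A\cong X,\qquad B\in\cV\ast Y\dn\ast\cV\subseteq\cT,\quad\Sigma B\cong Y. \]
\end{lem}
\begin{proof}
Put $U=\omega C$ and $T=Y\dn$. Complete the composite
\[ \xi\colon U\xr{\eta_U}FC\xr{y}Y\xr{\delta_Y}T[1] \]
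to a triangle $T\to E\to U\xr{\xi}T[1]$, and put $A=\omega E$. The octahedron on $A\to E\to U$ gives triangles
\[ \Delta=\big(A\to U\xr{b}T'[1]\to A[1]\big),\qquad V\to T'\xr{t}T\to V[1] \]
with $V\in\cV$ and $t[1]\circ b=\xi$. In particular $T'\in\cT$. Applying $F$, we get
\[ \Sigma t\circ Fb=F\delta_Y\circ y. \]
Here $\Sigma t$ is invertible by Proposition \ref{PropShift}, and $F\delta_Y$ by Lemma \ref{LemInv} (1). So the distinguished triangle $F\Delta$ and the given one have isomorphic second morphisms. It follows that $\sigma A\cong X$ and $\Sigma T'\cong Y$.

Finally let $B[1]$ be the cone of $A\to U\xr{\varepsilon_C}C$. By \eqref{EqOct} there is a morphism $T'[1]\to B[1]$ with cone in $\cV[1]$. Hence $B\in T'\ast\cV\subseteq\cV\ast T\ast\cV$, and $\Sigma B\cong\Sigma T'$ by Lemma \ref{LemInv} (1).
\end{proof}

\begin{thm}\label{ThmBij}
Let $\cP$ be a concentric TCP satisfying {\rm (I)+(II)}, or just {\rm (H)}. Then the assignments
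\begin{align*}
\mathbb{R}(\cA,\cB)&=(\sigma\cA,\ \omega\cB),\\
\mathbb{I}(\sL,\sR)&=\big(\{U\in\cU\mid\sigma U\in\sL\},\ \{T\in\cT\mid\omega T\in\sR\}\big)
\end{align*}
define mutually inverse bijections $\mathbb{R}\colon\MP\to\CP(\cZ/\cI)$ and $\mathbb{I}\colon\CP(\cZ/\cI)\to\MP$.
\end{thm}
\begin{proof}
Let $(\sL,\sR)\in\CP(\cZ/\cI)$ and put $(\cA,\cB)=\mathbb{I}(\sL,\sR)$. These subcategories are additive and closed under isomorphisms and summands, and they contain $\cS$ and $\cV$ respectively. By Proposition \ref{PropShift} and Corollary \ref{CorTria},
\[ \cB=\{T\in\cT\mid\Sigma T\in\Sigma\sR\}. \]
For $C\in\cC$, apply Lemma \ref{LemLift} to a triangle $X\to FC\to Y\to\Sigma X$ with $X\in\sL$ and $Y\in\Sigma\sR$. This shows $\cC=\cA\ast\cB[1]$.

Next let $A_0\in\cA$ and $B_0\in\cB$, and put $Y=\Sigma B_0\in\Sigma\sR$. Apply Lemma \ref{LemLift} to $C=B_0[1]$ and the trivial triangle $0\to FC\xr{1}Y\to0$. We obtain
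\[ A\to B_0[1]\to B[1]\to A[1] \]
with $\sigma A\in\cI$. Thus $A\in\cU\cap\cN^f$, and $A\in\cS$ by (H) and \eqref{EqUN}. Since $\Ext(\cS,B_0)=0$, the first morphism vanishes, and $B_0$ is a summand of $B\in\cV\ast Y\dn\ast\cV$. Now $\Ext(A_0,\cV)=0$, and by \eqref{EqExt},
\[ \Ext(A_0,Y\dn)\cong\uC(A_0,Y)\cong\uC(\sigma A_0,Y)=0. \]
Hence $\Ext(A_0,B_0)=0$, and $(\cA,\cB)$ is a cotorsion pair. As $\sigma$ and $\omega$ are the identity on $\cZ/\cI$, we have $\sigma\cA=\sL$ and $\omega\cB=\sR$. So $(\cA,\cB)\in\MP$ and $\mathbb{R}\mathbb{I}=\mathrm{id}$.

Conversely, let $(\cA,\cB)\in\MP$. A retract in $\uC$ of an object $A\in\cA$ is a summand in $\cC$ of some $A\oplus I$ with $I\in\cI$, so it lies in $\cA$; likewise for $\cB$. Together with $\cA\ast\cS\subseteq\cA$ and $\cV\ast\cB\subseteq\cB$, this gives
\begin{equation}\label{EqImage}
\sigma\cA=(\cA\cap\cZ)/\cI,\qquad\omega\cB=(\cB\cap\cZ)/\cI,
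\end{equation}
and shows that both are closed under summands. They are $\Ext$-orthogonal by the definition of $\MP$. For $Z\in\cZ$, a triangle $A\to Z\to B[1]\to A[1]$ with $A\in\cA$ and $B\in\cB$ is admissible. Its image under $F$ is
\[ \sigma A\to Z\to\Sigma B\to\Sigma\sigma A, \]
where $\Sigma B\cong\Sigma\omega B$ by Proposition \ref{PropShift}. Thus $\mathbb{R}(\cA,\cB)\in\CP(\cZ/\cI)$. The cotorsion pair $\mathbb{I}\mathbb{R}(\cA,\cB)$ contains $(\cA,\cB)$ in both components, so it equals $(\cA,\cB)$.
\end{proof}

\begin{cor}\label{CorDescr}
For $(\cA,\cB)\in\CP(\cC)$ with $\cA\subseteq\cU$ and $\cB\subseteq\cT$, the following are equivalent.
\begin{enumerate}
\item $(\cA,\cB)$ is mutable.
\item $\cA=\cU\cap(\cS[-1]\ast\cA)$.
\item $\cB=\cT\cap(\cB\ast\cV[1])$.
\end{enumerate}
\end{cor}
\begin{proof}
Taking orthogonals, we get $\cS\subseteq\cA$ and $\cV\subseteq\cB$, so \eqref{EqImage} holds. As $\omega$ inverts the morphisms with cone in $\cV[1]$, it follows that
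\[ \cT\cap(\cB\ast\cV[1])=\{T\in\cT\mid\omega T\in\omega\cB\}. \]
So (1) implies (3), because $\mathbb{I}\mathbb{R}=\mathrm{id}$. Assume (3), and let $A\in\cA$, $B\in\cB$ and $Y=\Sigma\omega B$. Then $\omega(Y\dn)=\Omega Y\cong\omega B$, whence $Y\dn\in\cB$. By \eqref{EqExt} we get $\uC(\sigma A,Y)\cong\Ext(A,Y\dn)=0$, which is (1). Condition (1) is self-dual by Corollary \ref{CorTria}, so it is also equivalent to (2).
\end{proof}

This completes the proof of Theorem \ref{Main}. Nakaoka's mutation on $\MP$ is the $\mathbb{Z}$-action $n\mapsto\mathbb{I}\circ\Sigma^n\circ\mathbb{R}$.

\section{Typical cases}\label{SecTyp}

In both motivating situations, (H) can be seen at once.

\begin{ex}[Iyama--Yoshino reduction]
Suppose $\cS=\cV=\cI$ and $\cT=\cU=\cZ$. Then $\cT\ast\cU=\cZ$, and both sides of (H) equal $\cI$ by \eqref{EqUN}. Since $\omega$ is the identity on $\cT/\cI$, condition (3) of Corollary \ref{CorDescr} always holds. So the cotorsion pairs with $\cI\subseteq\cA\subseteq\cZ$ correspond bijectively to those on $\cZ/\cI$. This is the bijection of Zhou and Zhu \cite{ZZ}.
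\end{ex}

\begin{ex}[Hovey TCP]
Suppose that a TCP satisfies $\cN^i=\cN^f$. By \eqref{EqUN} we have $\cS\cap\cT=\cU\cap\cN^i\cap\cT=\cU\cap\cV$, so it is concentric, and (H) is trivial. Theorem \ref{ThmBij} therefore applies, with no need to pass to the Verdier quotient. A recollement, together with a cotorsion pair on its subcategory, gives a TCP of this kind, and the map $\mathbb{I}$ is then the gluing of cotorsion pairs (\cite[section 6.2]{N}).
\end{ex}

\end{document}
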